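\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ff}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\bN}{\mathbf N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\inv}{^{-1}}
\newcommand{\git}{/\!\!/}
\newcommand{\oX}{\overline X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\newtheorem{prop}{Proposition}[section]
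\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Components of moduli spaces of symplectic instantons]{Connected components of the moduli spaces of symplectic instantons on $\cc^2/\Gamma$ and on its minimal resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite subgroup of $\SL_2(\cc)$. We determine the connected components of the moduli space of framed symplectic instantons on $\cc^2/\Gamma$, for every rank, every instanton number and all holonomies at the origin and at infinity. Their number is $2^m$, where $m$ is read off from the McKay graph. Unlike in the unitary case, the moduli space can be disconnected, even when both holonomies have connected centralizers.

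The proof shows that the equivariant ADHM moment map is flat with reduced zero fibre, and finds all irreducible components of that fibre.

As an application, every nonempty moduli space of framed symplectic instantons on the minimal resolution of $\cc^2/\Gamma$ is connected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\Gamma\subset\SL_2(\cc)$ be a finite subgroup. An instanton on the orbifold $\cc^2/\Gamma$ with simply connected simple gauge group has three evident invariants: the holonomy at the origin, the holonomy at infinity and the instanton number. It is a basic problem to find the connected components of the framed moduli space once these are fixed. The same problem arises on the ALE space obtained by resolving $\cc^2/\Gamma$, where only the last two invariants remain.

For trivial $\Gamma$ the moduli space is connected for every gauge group; see \cite{BFG}. For unitary groups and any $\Gamma$ it is open in a smooth quiver variety \cite{KN,Na1}, and it is connected by a theorem of Crawley-Boevey \cite{CB}. For cyclic $\Gamma$ and any simply connected simple group, connectedness was conjectured by Braverman and Finkelberg \cite{BF}, who use these spaces as slices in the double affine Grassmannian. For the other classical groups the moduli spaces lie in fixed loci of involutions on quiver varieties, studied by Li \cite{Li} and Nakajima \cite{Na3}; see also \cite{Pi}. Connectedness does not pass to fixed loci, and for nonabelian $\Gamma$ we know of no determination of the components in the literature.

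In this paper we solve both problems for the symplectic groups.

\subsection{}
We work with holomorphic bundles, following Donaldson \cite{Do}. The holonomy at infinity is a symplectic $\Gamma$-module $W$. The other invariants are encoded in an orthogonal $\Gamma$-module $V$, whose dimension is the second Chern number. Let $\cM(V,W)$ be the framed moduli space. Let $v$ and $w$ be the multiplicity vectors of $V$ and $W$, and let $C$ be the affine Cartan matrix of $\Gamma$. The holonomy at the origin has multiplicity vector $u=w-Cv$.

Call a vertex of the McKay graph \emph{quaternionic} if its representation carries an invariant symplectic form. Call a connected component $\Delta$ of the support of $v$ \emph{split} if each vertex $i$ of $\Delta$ either is quaternionic with $u_i=0$, or is joined to two quaternionic vertices of $\Delta$. Our main result (Theorem \ref{th: orbifold}) says that, whenever $u\ge0$,
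$$
\#\pi_0\bigl(\cM(V,W)\bigr)=2^m,\qquad m=\text{the number of split components of }\supp v .
$$
For cyclic $\Gamma$ we always have $m=0$, in agreement with \cite{BF}. For every nonabelian $\Gamma$ there are cases with $m>0$. The components need not be related by a change of framing (Example \ref{ex: D6}).

On the minimal resolution the situation is simpler: the moduli space is connected for every $\Gamma$, every holonomy at infinity and every instanton number (Theorem \ref{th: ALE}).

We do not treat orthogonal or exceptional gauge groups.

\subsection{}
The space $\cM(V,W)$ is the quotient of an open subset of $\mu\inv(0)$, where $\mu$ is the equivariant ADHM moment map. We study the whole scheme $\mu\inv(0)$. For trivial $\Gamma$, Choy \cite{Ch} proved that it is an irreducible normal complete intersection, using Panyushev's theorem on commutators of symmetric matrices \cite{Pa}. For general $\Gamma$ we show that it is a reduced complete intersection, and that its components are indexed by choices of a family of Lagrangian subspaces at certain quaternionic vertices (Theorem \ref{th: zero fibre}). This source of reducibility is familiar from the work of Kraft and Procesi on nilpotent orbits \cite{KP}.

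The main difficulty is to exclude further components. We count points over finite fields by the Fourier transform, as Hausel did for quiver varieties \cite{Ha}. This reduces the problem to a lower bound for the rank with which an element of the Lie algebra acts on the space of ADHM data. The bound is a quadratic inequality in the Jordan type of the element. We prove it, and find the cases of equality, by applying the reflections at all quaternionic vertices to every second term of the Jordan type.

\subsection{}
In \S\ref{sec: prelim} we fix notation and recall the ADHM description. The results are stated in \S\ref{sec: statements}. In \S\ref{sec: ineq} we prove three inequalities on the McKay graph. They are used in \S\ref{sec: dim} to bound the dimension and the number of components of $\mu\inv(0)$, and in \S\ref{sec: dense} to show that every component contains an instanton. In \S\ref{sec: comp} we construct the components, and in \S\ref{sec: ALE} we pass to the minimal resolution. Two general lemmas are proved in the appendices.

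\section{Preliminary}\label{sec: prelim}

The ground field is $\cc$, except in \S\ref{subsec: count}. Inequalities between vectors are meant entrywise, and $u\cdot\beta=\sum_iu_i\beta_i$.

\subsection{The McKay graph}
Let $Q=\cc^2$ be the defining module of $\Gamma$. Let $R_i$ $(i\in I)$ be the irreducible modules, with $R_0$ trivial. We identify the representation ring with $\zz^I$ and write $e_i$ for the class of $R_i$. Let $\langle\beta\rangle$ be the multiplicity of $R_0$ in $\beta$, and let $\beta^\vee$ be the dual class. The Cartan matrix $C$ is multiplication by $2-[Q]$. Put
$$
(\beta,\beta')=\beta\cdot C\beta',\qquad q(\beta)=\tfrac12(\beta,\beta).
$$
The form $q$ is integer valued and positive semidefinite. Its radical is $\zz\delta$, where $\delta$ is the class of the regular representation.

A vertex $i$ is \emph{real}, \emph{quaternionic} or \emph{complex} according as $R_i$ is orthogonal, symplectic or not self-dual. Let $J$ be the set of quaternionic vertices. It is empty if $\Gamma$ is cyclic. In the other cases the character tables give the following.
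\begin{itemize}
\item For the binary dihedral group of order $4n$, the $n-1$ two-dimensional modules form a chain beginning with $Q$. They are alternately quaternionic and real. Two real characters are joined to the first of them. The two remaining characters are joined to the last; they are real for even $n$ and complex for odd $n$.
\item For the three exceptional groups we list dimensions, with the quaternionic vertices in boldface:
$$
\begin{array}{ll}
1-\mathbf 2-3, &\text{with two legs $2-1$ joined to $3$};\\
1-\mathbf 2-3-\mathbf 4-3-\mathbf 2-1, &\text{with $2$ joined to $\mathbf 4$};\\
1-\mathbf 2-3-\mathbf 4-5-\mathbf 6-4-\mathbf 2, &\text{with $3$ joined to $\mathbf 6$}.
\end{array}
$$
The four vertices on the two legs in the first line are complex. All other non-bold vertices are real.
\end{itemize}
We will use only these consequences.
\begin{enumerate}
\item[(M1)] Every neighbour of a quaternionic vertex is real.
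\item[(M2)] A real vertex has at most two quaternionic neighbours. If it has two, it has no other neighbour.
\item[(M3)] If $\Gamma$ is nonabelian, then $0$ has exactly one neighbour, and so does some other vertex outside $J$.
\end{enumerate}

\subsection{A linear form}
The operation $\psi[U]=[S^2U]-[\Lambda^2U]$ is additive; it sends a character $\chi(g)$ to $\chi(g^2)$. Define
$$
t(\beta)=\langle\psi\beta\rangle+\tfrac12\langle\psi\beta\otimes Q\rangle,\qquad f(\beta)=q(\beta)+t(\beta).
$$
The only solutions of $g^2=1$ in $\SL_2(\cc)$ are $\pm1$, so $t(\delta)=2$. If $\Gamma$ is cyclic, then $\psi e_i=[R_i^{\otimes2}]$ and $t(e_i)\ge0$. If $\Gamma$ is nonabelian, then $-1\in\Gamma$ and the second summand of $t$ vanishes. In that case $t(e_i)$ is $1$, $-1$ or $0$ for real, quaternionic or complex $i$ respectively.

\subsection{ADHM description}\label{subsec: ADHM}
Let $\Gamma$ act on $\pp^2=Q\sqcup l_\infty$. Fix a symplectic $\Gamma$-module $W$ of dimension $N\ge2$. We consider $\Gamma$-equivariant symplectic vector bundles $E$ on $\pp^2$ with an equivariant isometry $E|_{l_\infty}\cong W\otimes\cO$, called the framing.

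Let $V$ be an orthogonal $\Gamma$-module. Its class $v$ determines it up to isometry, and $v_j$ is even for $j\in J$. Let $\fp(V)\cong S^2V$ and $\fo(V)\cong\Lambda^2V$ be the spaces of self-adjoint and skew-adjoint endomorphisms. Put
$$
\bN=\bigl((\fp(V)\otimes Q)\oplus\Hom(W,V)\bigr)^\Gamma,\qquad G=\rO(V)^\Gamma,\qquad \fg=\fo(V)^\Gamma .
$$
We write elements of $\bN$ as $x=(B_1,B_2,\iota)$, and define
$$
\mu\colon\bN\to\fg,\qquad \mu(x)=[B_1,B_2]+\iota\iota^*,
$$
where $\iota^*$ is the adjoint of $\iota$. The symplectic form $\omega(x,x')=\tr(B_1B_2'-B_2B_1')+2\tr(\iota\iota'^*)$ satisfies
\begin{equation}\label{eq: moment}
\omega(\xi x,x)=2\tr(\xi\mu(x))\qquad(\xi\in\fg).
\end{equation}

The point $x$ is \emph{stable} if no proper subspace of $V$ contains $\Image\iota$ and is preserved by $B_1,B_2$. Taking orthogonal complements, this means that $\Ker\iota^*$ contains no nonzero subspace preserved by $B_1,B_2$. A stable point has trivial stabilizer, so $d\mu$ is surjective there. Let $\mu\inv(0)^\reg$ be the stable locus of $\mu\inv(0)$, and put
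$$
\cM(V,W)=\mu\inv(0)^\reg/G .
$$
By Donaldson's theorem \cite{Do} (see also \cite{BS}), for trivial $\Gamma$ this is the moduli space of framed symplectic bundles with $c_2=\dim V$. Framed bundles have no automorphisms, so the equivariant ones are the $\Gamma$-fixed points of that moduli space. Hence for general $\Gamma$ the moduli space with $c_2=k$ is the disjoint union of the $\cM(V,W)$ with $\dim V=k$.

The fibre of $E$ at the origin is the cohomology of a complex $V\to(V\otimes Q)\oplus W\to V$ which is exact at both ends. Its class is therefore
$$
u=w-Cv,\qquad\text{and}\qquad u\cdot\delta=N .
$$
In particular $\cM(V,W)$ is empty unless $u\ge0$. For fixed $W$, giving $V$ is the same as giving $u$ and $c_2$. If $\cM(V,W)$ is nonempty, it is smooth of pure dimension
$$
d(v)=\dim\bN-2\dim G=w\cdot v-q(v)+t(v).
$$
For any $\gamma$ we have
\begin{equation}\label{eq: d}
d(v)-d(v-\gamma)=u\cdot\gamma+f(\gamma).
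\end{equation}

Write $V=\bigoplus V_i\otimes R_i$ and $W=\bigoplus W_i\otimes R_i$. Then $G$ is the product of the groups $\rO(V_i)$ for real $i$, the groups $\Sp(V_j)$ for $j\in J$, and one group $\GL(V_i)$ for each dual pair of complex vertices.

\section{Geometry of the moduli spaces: statements}\label{sec: statements}

\begin{defn}
A vertex $j$ is \emph{balanced} if $j\in J$, $v_j>0$ and $u_j=0$. Let $J_0$ be the set of balanced vertices, and let $b=\#J_0$. A connected component $\Delta$ of $\supp v$ is \emph{split} if each of its vertices is balanced or is joined to two quaternionic vertices of $\Delta$. Let $m$ be the number of split components.
\end{defn}

\begin{thm}\label{th: zero fibre}
Suppose $u\ge0$. Then $\mu$ is flat, and $\mu\inv(0)$ is a reduced complete intersection with exactly $2^b$ irreducible components. The open subset $\mu\inv(0)^\reg$ is dense.
\end{thm}

\begin{thm}\label{th: orbifold}
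Suppose $u\ge0$. Then $\cM(V,W)$ has exactly $2^m$ connected components.
\end{thm}

Both proofs are completed in \S\ref{sec: comp}.

\begin{cor}
Suppose $u\ge0$.

$(1)$ $\cM(V,W)$ is connected if $\Gamma$ is cyclic, or if $V$ contains every irreducible module.

$(2)$ The Uhlenbeck space $\mu\inv(0)\git G$ is reduced. It has $2^m$ irreducible components, all of dimension $d(v)$.
\end{cor}

\begin{proof}
For cyclic $\Gamma$ we have $J=\emptyset$. For nonabelian $\Gamma$, a component containing $0$ is not split by (M3). This gives (1). Part (2) holds because $\mu\inv(0)$ is reduced and $\cM(V,W)$ is open and dense in its quotient.
\end{proof}

\begin{ex}\label{ex: D6}
(1) Take $v=2\sum_{j\in J}e_j$ and $w=2v$, with $\Gamma$ nonabelian. Each $j\in J$ is a split component, so $\cM(V,W)$ has $2^{\#J}$ components. This number is unbounded in the binary dihedral series.

(2) Let $\Gamma$ be binary dihedral of order $16$, with two-dimensional modules $R_1,R_2,R_3$ in order along the chain. Take
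$$
V=R_1^{\oplus2}\oplus R_2^{\oplus4}\oplus R_3^{\oplus2},\qquad W=R_2^{\oplus4}.
$$
Then $u$ is twice the sum of the four characters, and $\supp v$ is split. So $\cM(V,W)$ has two components, of dimension $8$. The centralizers of the holonomies in $\Sp_8(\cc)$ are $\Sp_4(\cc)$ at infinity and $\SL_2(\cc)^4$ at the origin. Both are connected. In particular no change of framing exchanges the two components.
\end{ex}

Let $X\to Q/\Gamma$ be the minimal resolution. Gluing $X$ to the orbifold $[(\pp^2\setminus0)/\Gamma]$ gives a compact orbifold $\oX=X\sqcup D$, where $D=[l_\infty/\Gamma]$. Vector bundles on $\oX$ framed along $D$ are the holomorphic counterparts of framed instantons on the ALE space $X$, and they have smooth fine moduli spaces \cite{KN,Na2}. A framed bundle has at most one symplectic form extending that of $W$, and the bundles which have one are the fixed points of the involution $E\mapsto E^\vee$. Let $\cM_X(W,k)$ be the resulting smooth moduli space of framed symplectic bundles with orbifold second Chern number $k/|\Gamma|$.

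\begin{thm}\label{th: ALE}
For all $\Gamma$, $W$ and $k$, the space $\cM_X(W,k)$ is empty or connected. It is nonempty if and only if there is an orthogonal $\Gamma$-module $V$ of dimension $k$ with $Cv=w-Ne_0$.
\end{thm}

This is proved in \S\ref{sec: ALE}.

\section{Inequalities on the McKay graph}\label{sec: ineq}

For $S\subset J$ put $e_S=\sum_{j\in S}e_j$. We split $t$ into two linear forms,
$$
t=r+h,\qquad r(\beta)=-\tfrac12(e_J,\beta).
$$
If $\Gamma$ is cyclic, then $r=0$ and $h=t$. Otherwise $h(e_i)=0$ for quaternionic and complex $i$ by (M1), while $h(e_i)=1-n_i/2$ for a real vertex with $n_i$ quaternionic neighbours. So by (M2), in all cases
\begin{equation}\label{eq: h}
h(e_i)\ge0\ \ (i\in I),\qquad h(e_j)=0\ \ (j\in J),\qquad h(e_0)>0,\qquad h(\delta)=2 .
\end{equation}

The vectors $e_j$ $(j\in J)$ are pairwise orthogonal by (M1). Hence
\begin{equation}\label{eq: Bessel}
q(\beta)=q(\beta^\perp)+\tfrac14\sum_{j\in J}(\beta,e_j)^2,\qquad\text{where}\quad
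\beta^\perp=\beta-\tfrac12\sum_{j\in J}(\beta,e_j)e_j .
\end{equation}
Let $s(\beta)=\beta-\sum_{j\in J}(\beta,e_j)e_j$ be the product of the reflections at the quaternionic vertices. It changes only the coordinates in $J$. It preserves $q$ and $h$, and changes the sign of $r$. Therefore
\begin{equation}\label{eq: reflect}
q(\beta)-r(\beta)=f(s\beta)-h(\beta).
\end{equation}

\begin{lem}\label{lem: g}
Let $\gamma\in\zz^I$ be even at all real vertices. Then $q(\gamma)+r(\gamma)\ge0$. If equality holds, then $\gamma=\gamma_0\delta+e_S$ for some $S\subset J$.
\end{lem}

\begin{proof}
By (M1), $y_j=\frac12(\gamma,e_j)$ is an integer for $j\in J$. By \eqref{eq: Bessel},
$$
q(\gamma)+r(\gamma)=q(\gamma^\perp)+\sum_{j\in J}y_j(y_j-1)\ge0 .
$$
Equality forces $\gamma^\perp\in\zz\delta$ and $y_j\in\{0,1\}$.
\end{proof}

\begin{lem}\label{lem: f}
Let $\beta\in\zz^I$ satisfy $\beta_i\ge0$ for all $i\notin J$. Then $f(\beta)\ge0$.
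\end{lem}

\begin{proof}
This is clear for cyclic $\Gamma$, so let $\Gamma$ be nonabelian. Write $\beta=\beta^+-\beta^-$, where $\beta^\pm\ge0$ have disjoint supports. Then $(\beta^+,\beta^-)\le0$, and $t(\beta^-)\le0$ because $\beta^-$ is supported on $J$. So $f(\beta)\ge f(\beta^+)$, and we may assume $\beta\ge0$.

The positive roots are the nonzero vectors $\alpha\ge0$ with $q(\alpha)\le1$. Write $\beta=\sum\alpha_a$ as a sum of the least possible number of positive roots. Two positive roots with negative product add up to a root, so the $\alpha_a$ have pairwise nonnegative products. Hence $f(\beta)\ge\sum f(\alpha_a)$. Since $f(n\delta)=2n$, it remains to show $t(\alpha)\ge-1$ when $\alpha\ge0$ and $q(\alpha)=1$.

Put $x_j=(\alpha,e_j)$. By \eqref{eq: Bessel} we have $\sum x_j\le\sum x_j^2\le4$. So the integer $t(\alpha)=h(\alpha)-\frac12\sum x_j$ is at least $-2$. Suppose it equals $-2$. Then $h(\alpha)=0$, whence $\alpha_0=0$ by \eqref{eq: h}. Also four of the $x_j$ equal $1$, the others vanish, and $q(\alpha^\perp)=0$. The vector $\alpha^\perp$ is thus a multiple of $\delta$ with vanishing $0$-th coordinate, so it is zero. This gives $\alpha=\frac12e_S$ with $\#S=4$, which is not integral.
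\end{proof}

\begin{lem}\label{lem: strict}
Suppose $u\ge0$. Let $\gamma\ge0$ be nonzero and even at all quaternionic vertices, with $u+C\gamma\ge0$. Then $u\cdot\gamma+f(\gamma)>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: f} we may assume $u\cdot\gamma=0$. Then $u$ vanishes on $\supp\gamma$, which is a proper subset of $I$ since $u\neq0$. So $q(\gamma)>0$, and this settles the cyclic case.

Let $\Gamma$ be nonabelian. Let $\Delta$ be a connected component of $\supp\gamma$. It is a Dynkin diagram; let $\theta$ be its highest root. For $i\in\Delta$ we have $(\gamma,e_i)=(u+C\gamma)_i\ge0$. Thus $\gamma|_\Delta$ is a nonzero dominant element of a simply laced root lattice, and so $\gamma\ge\theta$. Now
$$
f(\gamma)=f(\gamma-\theta)+(\gamma-\theta,\theta)+f(\theta).
$$
The outer terms are nonnegative by Lemma \ref{lem: f}. The middle term is nonnegative because $\theta$ is dominant on $\Delta$.

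It remains to treat the case $f(\theta)=0$. Then $r(\theta)\le t(\theta)=-1$, so
$$
\sum_{j\in J\cap\Delta}(\theta,e_j)\ge(\theta,e_J)\ge2 .
$$
As $\gamma_j\ge2$ for $j\in J\cap\Delta$, we get $(\gamma,\theta)\ge4$. Hence the middle term is positive.
\end{proof}

\section{Dimension of $\mu\inv(0)$}\label{sec: dim}

From here to the end of \S\ref{sec: comp} we assume $u\ge0$. The aim of this section is the following upper bound.

\begin{prop}\label{prop: upper}
$\mu\inv(0)$ has pure dimension $\dim\bN-\dim G$, and at most $2^b$ irreducible components.
\end{prop}

\subsection{Ranks and Jordan types}
Let $\xi\in\fg$, regarded as an endomorphism of $V$. For $\lambda\in\cc$ and $l\ge1$ define
$$
\beta^{\lambda,l}=\bigl[\Ker(\xi-\lambda)^l/\Ker(\xi-\lambda)^{l-1}\bigr]\in\zz^I .
$$
We have $\beta^{\lambda,l}\ge\beta^{\lambda,l+1}\ge0$. Let $\sum'$ denote the sum over all $(\lambda,l)\ne(0,1)$, and put
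$$
\gamma=[\Image\xi]=v-\beta^{0,1}={\sum}'\beta^{\lambda,l},\qquad
\eta=\sum_{\lambda\ne0,\ l\ge1}\beta^{\lambda,l}+2\sum_{l\text{ even}}\beta^{0,l}.
$$
Let $\rank_\bN\xi$ be the rank of $\xi$ acting on $\bN$.

\begin{lem}\label{lem: rank}
$\rank_\bN\xi-2\dim G.\xi=u\cdot\gamma+q(\gamma)+\sum'q(\beta^{\lambda,l})+t(\eta)$.
\end{lem}

\begin{proof}
Decompose $V=\bigoplus M_{\lambda,l}\otimes P_{\lambda,l}$, where $P_{\lambda,l}$ is a Jordan block of size $l$ with eigenvalue $\lambda$, and $M_{\lambda,l}$ is a $\Gamma$-module of class $\beta^{\lambda,l}-\beta^{\lambda,l+1}$. The usual formula for the centralizer of a matrix shows that the image of $\xi$ on $V\otimes V\cong\End V$ has class
$$
A=v\otimes v^\vee-\sum_{\lambda,l}\beta^{\lambda,l}\otimes(\beta^{\lambda,l})^\vee .
$$

Consider the flip of the two factors, acting on the kernel of $\xi$ in $V\otimes V$. Only the summands $(M_{0,l}\otimes P_{0,l})^{\otimes2}$ contribute to the difference of its two eigenspaces. By the Clebsch--Gordan formula, the flip has trace $1$ or $0$ on the kernel of $\xi$ in $P_{0,l}^{\otimes2}$, according as $l$ is odd or even. So the class of the kernel on $S^2V$ minus that on $\Lambda^2V$ is
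$$
\psi\Bigl(\sum_{l\text{ odd}}[M_{0,l}]\Bigr)=\psi(v-\eta).
$$
Hence the images of $\xi$ on $S^2V$ and $\Lambda^2V$ have classes $\frac12(A+\psi\eta)$ and $\frac12(A-\psi\eta)$. Taking $\Gamma$-invariants gives
$$
\rank_\bN\xi=w\cdot\gamma+\tfrac12\langle(A+\psi\eta)\otimes Q\rangle,\qquad
2\dim G.\xi=\langle A-\psi\eta\rangle .
$$
The difference is $w\cdot\gamma-q(v)+\sum_{\lambda,l}q(\beta^{\lambda,l})+t(\eta)$. Finally substitute $q(\beta^{0,1})=q(v)-(v,\gamma)+q(\gamma)$.
\end{proof}

\begin{lem}\label{lem: key}
Let $\nu$ be the number of distinct nonzero eigenvalues of $\xi$. Then
$$
\rank_\bN\xi\ge2\dim G.\xi+\nu .
$$
If equality holds, then $\gamma=e_S$ for some $S\subset J_0$.
\end{lem}

\begin{proof}
Add $r(\gamma)-\sum'r(\beta^{\lambda,l})=0$ to the formula of Lemma \ref{lem: rank}, and use \eqref{eq: reflect} for the terms with $\lambda=0$ and $l$ odd. We obtain
\begin{align*}
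\rank_\bN\xi-2\dim G.\xi={}&u\cdot\gamma+(q+r)(\gamma)+\sum_{\lambda\ne0,\ l\ge1}(q+h)(\beta^{\lambda,l})\\
&+\sum_{l\text{ even}}\Bigl(f(\beta^{0,l})+f(s\beta^{0,l+1})+h(\beta^{0,l}-\beta^{0,l+1})\Bigr).
\end{align*}
The second line is nonnegative by Lemma \ref{lem: f} and \eqref{eq: h}. For nonzero $\beta\ge0$ we have $(q+h)(\beta)\ge1$, since either $q(\beta)\ge1$ or $\beta$ is a multiple of $\delta$. So the sum in the first line is at least $\nu$.

An element of $\fo(V_i)$ has even rank, so $\gamma$ is even at real vertices. Thus $(q+r)(\gamma)\ge0$ by Lemma \ref{lem: g}, and the inequality follows. In case of equality we have $\gamma=\gamma_0\delta+e_S$ and
$$
0=u\cdot\gamma=\gamma_0N+\sum_{j\in S}u_j .
$$
Since $0\le\gamma\le v$, this gives $\gamma_0=0$ and $S\subset J_0$.
\end{proof}

\begin{cor}\label{cor: strata}
Let $\fg_n=\{\xi\in\fg\mid\rank_\bN\xi=n\}$. Then $\dim\fg_n\le n/2$. If $c_n$ is the number of irreducible components of $\fg_n$ of dimension $n/2$, then $\sum_nc_n\le2^b$.
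\end{cor}

\begin{proof}
Partition $\fg$ into finitely many constructible sets by fixing the vectors $\beta^{\lambda,l}$ and letting the nonzero eigenvalues vary. The numbers $\rank_\bN\xi$, $\dim G.\xi$ and $\nu$ are constant on each set. The eigenvalues come in pairs $\pm\lambda$, and only finitely many orbits have given eigenvalues. So each set has dimension at most $\dim G.\xi+\nu/2\le\frac12\rank_\bN\xi$.

By Lemma \ref{lem: key}, equality is possible only on the loci $\{\gamma=e_S\}$ with $S\subset J_0$. Such a locus is the product, over $j\in S$, of the sets of rank one elements of $\mathfrak{sp}(V_j)$. It is a single irreducible orbit.
\end{proof}

\subsection{The proof of Proposition \ref{prop: upper}}\label{subsec: count}
Choose a finitely generated subring of $\cc$ containing $\frac12$ over which $\bN$, $\fg$, $\omega$, $\mu$ and the irreducible components of $\mu\inv(0)$ and of all $\fg_n$ are defined. Reduce modulo a general maximal ideal. The forms stay nondegenerate. The components stay geometrically irreducible and distinct, and keep their dimensions.

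Let $F$ be a finite extension of the residue field, and $\chi$ a nontrivial additive character of $F$. Then
$$
\#\mu\inv(0)(F)=|F|^{-\dim G}\sum_{\xi\in\fg(F)}\ \sum_{x\in\bN(F)}\chi\bigl(\tr(\xi\mu(x))\bigr).
$$
By \eqref{eq: moment}, the quadratic form $\tr(\xi\mu(x))$ has rank $n=\rank_\bN\xi$. So the inner Gauss sum has absolute value $|F|^{\dim\bN-n/2}$. By Corollary \ref{cor: strata} and the Lang--Weil estimate \cite{LW},
\begin{align*}
\#\mu\inv(0)(F)&\le|F|^{\dim\bN-\dim G}\sum_n|F|^{-n/2}\,\#\fg_n(F)\\
&\le\bigl(2^b+o(1)\bigr)|F|^{\dim\bN-\dim G}
\end{align*}
as $|F|\to\infty$. Every component of $\mu\inv(0)$ has dimension at least $\dim\bN-\dim G$. A second application of Lang--Weil proves the proposition. \qed

\section{Density of the stable locus}\label{sec: dense}

\begin{prop}\label{prop: dense}
Every irreducible component of $\mu\inv(0)$ contains a stable point.
\end{prop}

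Let $\pi\colon\bN\to\bN\git G$ be the quotient map. We compare the dimension of the image of a component with that of the image of the non-stable locus.

\subsection{Closed orbits}
The next lemma is the equivariant form of the description of closed orbits in \cite[\S2]{Ch}.

\begin{lem}\label{lem: closed}
Let $x\in\mu\inv(0)$ have a closed orbit. Then $V=V'\oplus T$ is an orthogonal sum of $\Gamma$-submodules preserved by $B_1,B_2$, such that $\Image\iota\subset V'$, the restriction of $x$ to $V'$ is stable, and $B_1|_T$, $B_2|_T$ commute and are semisimple.
\end{lem}

\begin{proof}
Let $L\subset\Ker\iota^*$ be an isotropic subspace preserved by $\Gamma$, $B_1$ and $B_2$. Choose a $\Gamma$-invariant splitting $V=L\oplus(L^\perp/L)\oplus L^\vee$ compatible with the form. The one-parameter subgroup of $G$ with weights $1,0,-1$ degenerates $x$ to the graded datum associated with the flag $L\subset L^\perp\subset V$. As $G.x$ is closed, this datum is isomorphic to $x$.

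Let $V'$ be the smallest subspace containing $\Image\iota$ and preserved by $B_1,B_2$. Put $T=V'^\perp$. For $L=V'\cap T$, the degeneration replaces $V'$ by $V'/L$. Hence $L=0$ and $V=V'\oplus T$.

Since $\mu(x)=0$, the operators $B_1|_T$ and $B_2|_T$ generate a commutative algebra of self-adjoint operators, normalized by $\Gamma$. Suppose its nilradical $\fn$ is nonzero, and let $\fn^a$ be the last nonzero power. Then $L=\fn^aT$ is isotropic, and $\fn^a$ acts by zero on the graded pieces of the flag $L\subset L^\perp\cap T\subset T$. So the degeneration lowers the dimension of the algebra, a contradiction.
\end{proof}

\begin{lem}\label{lem: small}
The image under $\pi$ of $\mu\inv(0)\setminus\mu\inv(0)^\reg$ has dimension less than $d(v)$.
\end{lem}

\begin{proof}
The non-stable locus is closed, so each point of its image is represented by a closed orbit as in Lemma \ref{lem: closed}, with $T\ne0$. Put $\gamma=[T]$. It is even at quaternionic vertices, because $T$ is orthogonal. Also $u+C\gamma\ge0$, because $\cM(V',W)$ is nonempty.

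The joint eigenspaces of $B_1,B_2$ in $T$ are mutually orthogonal and are indexed by points of $Q$. The group $\Gamma$ acts freely on $Q\setminus0$. So $T$ is the orthogonal sum of a module on which $B_1=B_2=0$ and of some number $n$ of regular representations, on each of which $B_1,B_2$ are diagonal with joint spectrum a $\Gamma$-orbit. In particular $\gamma\ge n\delta$.

The image in question is thus covered by the images of finitely many varieties $\cM(V',W)\times Q^n$. By \eqref{eq: d} and $t(\delta)=2$,
$$
d(v)-\bigl(d(v-\gamma)+2n\bigr)=u\cdot\gamma+f(\gamma-n\delta).
$$
If $n>0$, this is at least $nN>0$ by Lemma \ref{lem: f}. If $n=0$, it is positive by Lemma \ref{lem: strict}.
\end{proof}

\subsection{The proof of Proposition \ref{prop: dense}}
Let $Z$ be a component of $\mu\inv(0)$. By Lemma \ref{lem: isotropic} of Appendix \ref{app: isotropic},
$$
\dim\pi(Z)\ge2\dim Z-\dim\bN\ge\dim\bN-2\dim G=d(v).
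$$
By Lemma \ref{lem: small}, $Z$ is not contained in the non-stable locus. \qed

\section{The components}\label{sec: comp}

\subsection{Signs at the balanced vertices}
For $j\in J$ put
$$
U_j=W_j\oplus\bigoplus_{i\text{ joined to }j}V_i .
$$
By (M1) each summand is an orthogonal vector space. The part of $\bN$ on which $\Sp(V_j)$ acts nontrivially is $\bN_j=\Hom(V_j,U_j)$. The $\bN_j$ are distinct direct summands of $\bN$. On each $\Hom(V_j,V_i)$ and on $\Hom(V_j,W_j)$, the form $\omega$ is a nonzero multiple of the product of the given forms, by Schur's lemma. After rescaling the forms on the summands of $U_j$, the $\mathfrak{sp}(V_j)$-component of $\mu(x)$ is therefore $\phi_j^*\phi_j$, where $\phi_j$ is the component of $x$ in $\bN_j$. It vanishes exactly when $\Image\phi_j$ is isotropic.

Now let $j\in J_0$. The condition $u_j=0$ says that $\dim U_j=2v_j$. So the Lagrangian subspaces of $U_j$ have dimension $v_j$, and they form two families, which we label by $\ff_2$. For $\epsilon\in\ff_2$ let $Z_j^\epsilon\subset\bN_j$ be the set of maps whose image lies in a Lagrangian of the family $\epsilon$. It is a closed irreducible cone of dimension
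$$
v_j^2+\tfrac12v_j(v_j-1)=\dim\bN_j-\dim\Sp(V_j).
$$

If $x\in\mu\inv(0)^\reg$, then $\phi_j$ is injective, because $\Ker\phi_j\otimes R_j$ is killed by $B_1$, $B_2$ and $\iota^*$. So $\Image\phi_j$ is itself Lagrangian. Recording its family gives a locally constant map
$$
\operatorname{sign}\colon\mu\inv(0)^\reg\to\ff_2^{J_0}.
$$

\subsection{The proof of Theorem \ref{th: zero fibre}}
By Proposition \ref{prop: upper}, $\mu\inv(0)$ is a complete intersection. As $\mu$ is homogeneous, it is flat. The stable locus is smooth, and it is dense by Proposition \ref{prop: dense}. A generically reduced complete intersection is reduced.

Write $\bN=\bigoplus_{j\in J_0}\bN_j\oplus\bN'$, and let $\epsilon\in\ff_2^{J_0}$. On the irreducible cone $\prod_jZ_j^{\epsilon_j}\times\bN'$, the components of $\mu$ at the balanced vertices vanish. The remaining equations cut out a nonempty set of dimension at least $\dim\bN-\dim G$. This set contains a component of $\mu\inv(0)$, hence a stable point, and that point has sign $\epsilon$.

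So the sign map is surjective, and there are at least $2^b$ components. By Proposition \ref{prop: upper} there are exactly $2^b$. \qed

\subsection{The proof of Theorem \ref{th: orbifold}}
We have just shown that the sign map identifies $\pi_0(\mu\inv(0)^\reg)$ with $\ff_2^{J_0}$. Hence $\pi_0(\cM(V,W))$ is the set of orbits of $\pi_0(G)$ on $\ff_2^{J_0}$.

The group $\pi_0(G)$ is generated by reflections in the spaces $V_i$, for the real vertices $i\in\supp v$. Such a reflection exchanges the two families in $U_j$ exactly when $j$ is joined to $i$. It therefore acts on $\ff_2^{J_0}$ as translation by the indicator function of the set of balanced neighbours of $i$. The number of orbits is the cardinality of the annihilator of these functions. This is the number of subsets $S\subset J_0$ such that
\begin{equation}\label{eq: even}
\text{every real vertex of $\supp v$ has an even number of neighbours in $S$.}
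\end{equation}

Let $S$ satisfy \eqref{eq: even}, and let $j\in S$. By (M1) and (M2), any neighbour of $j$ in $\supp v$ is real and has exactly two neighbours, both in $S$. Repeating the argument, we see that the component of $\supp v$ containing $j$ is split and that all its quaternionic vertices lie in $S$. Conversely, the quaternionic vertices of any union of split components form a set satisfying \eqref{eq: even}. So there are $2^m$ such sets. \qed

\section{Moduli spaces on the minimal resolution}\label{sec: ALE}

This section proves Theorem \ref{th: ALE}. We may assume $\Gamma\ne1$. Let $\Sigma_i$ $(i\in I\setminus0)$ be the exceptional curves of $X$. Let $\cM_X^\circ\subset\cM_X(W,k)$ be the open subset of bundles which are trivial on every $\Sigma_i$.

\begin{lem}\label{lem: open dense}
$\cM_X^\circ$ is dense in $\cM_X(W,k)$.
\end{lem}

\begin{proof}
Let $E\in\cM_X(W,k)$, and let $\ad E$ be its bundle of symplectic Lie algebras. The tangent space at $E$ is $H^1(\oX,\ad E(-D))$. The resolution is crepant, so $K_{\oX}=\cO(-3D)$. By Serre duality,
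$$
H^2(\oX,\ad E(-D-\Sigma_i))\cong H^0(\oX,\ad E(-2D+\Sigma_i))^\vee .
$$
For $a\ge1$, the pullback of $\ad E(-aD+\Sigma_i)$ to $l_\infty$ is a sum of copies of $\cO(-a)$. So a section of $\ad E(-2D+\Sigma_i)$ vanishes to infinite order along $D$, and is zero.

It follows that $H^1(\oX,\ad E(-D))\to H^1(\Sigma_i,\ad E)$ is surjective. Thus the restrictions to $\Sigma_i$ of the bundles near $E$ form a versal deformation of $E|_{\Sigma_i}$. A symplectic bundle on $\pp^1$ is an orthogonal sum of bundles $\cO(a)\oplus\cO(-a)$, each of which deforms to the trivial $\SL_2$-bundle. Hence the open set of bundles trivial on $\Sigma_i$ is dense. Now intersect over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: ALE}]
Let $E\in\cM_X^\circ$. By Lemma \ref{lem: descent} of Appendix \ref{app: descent}, $E$ is trivial near the exceptional divisor. So its pullback to $\pp^2\setminus0$ extends to a framed equivariant symplectic bundle on $\pp^2$, with $c_2=k$ and with trivial action on the fibre at the origin. Conversely, such a bundle descends to $Q/\Gamma$ over the affine plane and pulls back to a point of $\cM_X^\circ$. The latter construction works in families.

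These bundles on $\pp^2$ have $u=Ne_0$. There is at most one orthogonal module $V$ with $\dim V=k$ and $Cv=w-Ne_0$. If there is none, then $\cM_X(W,k)$ is empty by Lemma \ref{lem: open dense}. If there is one, we have a morphism $\cM(V,W)\to\cM_X(W,k)$ with dense image. By Theorem \ref{th: orbifold} it remains to show that $m=0$.

Suppose that $\Delta$ is a split component; then $\Gamma$ is nonabelian. By (M3), $0\notin\Delta$. A vertex $i\notin\Delta$ joined to $\Delta$ has $v_i=0$, so
$$
u_i=w_i+\sum_{i'\text{ joined to }i}v_{i'}>0 .
$$
Hence $i=0$. Since the graph $I\setminus0$ is connected, we get $\Delta=I\setminus0$. By (M3), $\Delta$ then contains a non-quaternionic vertex with only one neighbour. This contradicts the definition of a split component.
\end{proof}

\appendix

\section{The image of a component of $\mu\inv(0)$}\label{app: isotropic}

The following bound expresses that the fibres of the quotient map are isotropic. Estimates of this kind are well known for quivers \cite{Na1,CB2}.

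\begin{lem}\label{lem: isotropic}
Let a reductive group $G$ act linearly on a symplectic vector space $(\bN,\omega)$, with quadratic moment map $\mu$ and quotient map $\pi$. Every irreducible component $Z$ of $\mu\inv(0)$ satisfies $\dim\pi(Z)\ge2\dim Z-\dim\bN$.
\end{lem}

\begin{proof}
For an irreducible subvariety $Y\subset\bN$, let $\varrho(Y)$ be the generic rank of $\omega|_Y$. By linear algebra, $\varrho(Z)\ge2\dim Z-\dim\bN$. We show that $\varrho(Z)\le\dim\pi(Z)$.

Let $Y\subset\mu\inv(0)$ be smooth. At a point of $Y$, the tangent space to the orbit is $\omega$-orthogonal to itself and to the tangent space of $Y$. So the pullback of $\omega$ under the action map $G^\circ\times Y\to\bN$ comes from $Y$. By generic smoothness,
\begin{equation}\label{eq: sweep}
\varrho(\overline{G^\circ.Y})=\varrho(Y).
\end{equation}

For a cocharacter $\lambda$ of a fixed maximal torus, let $\bN_\lambda$ be the sum of the weight spaces of nonnegative weight, and let $p_\lambda$ be its projection to weight zero. Then $\omega|_{\bN_\lambda}=p_\lambda^*\omega$. Let $Z_\lambda$ be the set of $x\in Z\cap\bN_\lambda$ such that $p_\lambda(x)$ has a closed orbit. It is constructible, as is the union of all closed orbits \cite{Lu}. There are finitely many distinct $Z_\lambda$. By the Hilbert--Mumford criterion \cite{Bi}, the sets $G^\circ.Z_\lambda$ cover $Z$.

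So there are $\lambda$ and a smooth irreducible $Y\subset Z_\lambda$ with $G^\circ.Y$ dense in $Z$. Let $Z_0\subset Z$ be the closure of $G^\circ.p_\lambda(Y)$. Using \eqref{eq: sweep} twice,
$$
\varrho(Z)=\varrho(Y)=\varrho(\overline{p_\lambda(Y)})=\varrho(Z_0).
$$
The general orbits in $Z_0$ are closed, so they have codimension $\dim\pi(Z_0)$ in $Z_0$. Their tangent spaces lie in the kernel of $\omega|_{Z_0}$. Hence $\varrho(Z_0)\le\dim\pi(Z_0)\le\dim\pi(Z)$.
\end{proof}

\section{Bundles trivial on the exceptional curves}\label{app: descent}

We include a proof of a standard property of rational double points.

\begin{lem}\label{lem: descent}
Let $E$ be a vector bundle of rank $N$ on $X$ with trivial determinant. If $E$ is trivial on every $\Sigma_i$, then it is trivial in a neighbourhood of $\bigcup\Sigma_i$.
\end{lem}

\begin{proof}
The highest root is reached from any simple root through a chain of roots, by adding one simple root at a time. So the fundamental cycle $A$ is reached from $A_1=\Sigma_1$ by steps $A_{a+1}=A_a+\Sigma_{i(a)}$ with $A_a\cdot\Sigma_{i(a)}=1$. Since $A\cdot\Sigma_i\le0$ for all $i$, adding the same curves periodically gives an infinite sequence which passes through all multiples of $A$ and satisfies $A_a\cdot\Sigma_{i(a)}\le1$.

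The kernel of $E|_{A_{a+1}}\to E|_{A_a}$ is a sum of line bundles of degree at least $-1$ on $\Sigma_{i(a)}$, so its $H^1$ vanishes. Hence sections of $E|_{\Sigma_1}$ lift to the formal neighbourhood of the exceptional divisor. As $Q/\Gamma$ is affine, the theorem on formal functions shows that $H^0(X,E)\to H^0(\Sigma_1,E)$ is surjective.

Lift a frame of $E|_{\Sigma_1}$ to $N$ sections on $X$. Their determinant is a regular function which is nonzero on $\Sigma_1$. It is constant on the connected projective curve $\bigcup\Sigma_i$. So the sections form a frame near this curve.
\end{proof}

\begin{thebibliography}{BFG}

\bibitem[Bi]{Bi} D. Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. 93 (1971), 459--475.

\bibitem[BF]{BF} A. Braverman and M. Finkelberg, \emph{Pursuing the double affine Grassmannian I: transversal slices via instantons on $A_k$-singularities}, Duke Math. J. 152 (2010), 175--206.

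\bibitem[BFG]{BFG} A. Braverman, M. Finkelberg and D. Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 17--135.

\bibitem[BS]{BS} J. Bryan and M. Sanders, \emph{Instantons on $S^4$ and $\overline{\cc\pp}{}^2$, rank stabilization, and Bott periodicity}, Topology 39 (2000), 331--352.

\bibitem[Ch]{Ch} J. Choy, \emph{Moduli spaces of framed symplectic and orthogonal bundles on $\pp^2$ and the K-theoretic Nekrasov partition functions}, J. Geom. Phys. 106 (2016), 284--304.

\bibitem[CB1]{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.

\bibitem[CB2]{CB2} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003), 55--79.

\bibitem[Do]{Do} S. K. Donaldson, \emph{Instantons and geometric invariant theory}, Comm. Math. Phys. 93 (1984), 453--460.

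\bibitem[Ha]{Ha} T. Hausel, \emph{Betti numbers of holomorphic symplectic quotients via arithmetic Fourier transform}, Proc. Natl. Acad. Sci. USA 103 (2006), 6120--6124.

\bibitem[KP]{KP} H. Kraft and C. Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982), 539--602.

\bibitem[KN]{KN} P. B. Kronheimer and H. Nakajima, \emph{Yang--Mills instantons on ALE gravitational instantons}, Math. Ann. 288 (1990), 263--307.

\bibitem[LW]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.

\bibitem[Li]{Li} Y. Li, \emph{Quiver varieties and symmetric pairs}, Represent. Theory 23 (2019), 1--56.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.

\bibitem[Na1]{Na1} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. 76 (1994), 365--416.

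\bibitem[Na2]{Na2} H. Nakajima, \emph{Sheaves on ALE spaces and quiver varieties}, Mosc. Math. J. 7 (2007), 699--722.

\bibitem[Na3]{Na3} H. Nakajima, \emph{Instantons on ALE spaces for classical groups}, arXiv:1801.06286.

\bibitem[Pa]{Pa} D. I. Panyushev, \emph{The Jacobian modules of a representation of a Lie algebra and geometry of commuting varieties}, Compositio Math. 94 (1994), 181--199.

\bibitem[Pi]{Pi} V. Pinot, \emph{Quivers variety for affine orthogonal quiver}, arXiv:2609.39434.

\end{thebibliography}

\end{document}
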